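\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{ntheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bk}{\Bbbk}
\newcommand{\tto}{\twoheadrightarrow}

\title[A short proof of the Coulembier--Flake conjecture]{A short proof of the Coulembier--Flake conjecture on the restriction of a Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier and Flake conjectured that every representation of an elementary abelian $p$-subgroup of $SL_2$ of rank $r$ becomes a restricted tilting module after tensoring with the $(r-1)$-th Steinberg module, and verified this for several families of representations. The conjecture has since been proved by explicit computation, and also by means of equivariant vector bundles on the plane. We give a short proof that needs neither. It uses only standard facts about $SL_2$, and is modelled on the way one splits off a largest Jordan block from a nilpotent matrix.
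\end{abstract}

\maketitle

\section{Introduction}

Benson, Etingof and Ostrik \cite[Conjecture~1.4]{BEO} proposed a version in positive characteristic of Deligne's theorem \cite{De} on symmetric tensor categories. To approach it, Coulembier and Flake introduced higher Frobenius functors in \cite{CF1}, and reduced the monoidality of these functors to a conjecture about elementary abelian $p$-groups. The latter conjecture is the subject of this note.

Let $\bk$ be algebraically closed of characteristic $p>0$, and let $E$ be a subgroup of $(\bk,+)$ of order $q=p^r$, where $r\ge1$. We regard $E$ as a subgroup of $G=SL_2(\bk)$ through
$$t\;\mapsto\; u(t):=\begin{pmatrix}1&0\\ t&1\end{pmatrix}.$$
All modules are finite-dimensional over $\bk$. We write $T_d$ both for the indecomposable tilting $G$-module of highest weight $d$ and for its restriction to $E$, and we let $S=T_{p^{r-1}-1}$ be the $(r-1)$-th Steinberg module. By Lagrange interpolation, the action of $t\in E$ on a non-zero $E$-module $Y$ is given by a unique matrix polynomial in $t$ of degree less than $q$. We call its degree the {\bf degree} of $Y$.

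\begin{ntheorem}\label{thm:main}
Let $X$ be any $E$-module. If $Y$ is an indecomposable direct summand of $S\otimes X$ and $d$ is the degree of $Y$, then $Y\simeq T_d$. In particular, $S\otimes X$ and all its direct summands are restrictions of tilting modules.
\end{ntheorem}

That $S\otimes X$ is always a restricted tilting module is \cite[Conjecture~1]{CF2}, see also \cite[Conjecture~5.4.2(1)]{CF1}. The main result \cite[Theorem~2]{CF2} establishes this for $X$ in a subcategory generated by six families, among them the Carlson modules and the modules of Loewy length two, and \cite[Theorem~3]{CF2} deals with cyclic summands of $S\otimes X$ when $r=2$. Theorem~\ref{thm:main} contains both results.

Three proofs of the full conjecture appeared in 2026. Coulembier and Flake \cite{CF3} put $S\otimes X$ in a normal form and construct an isomorphism explicitly. They also obtain a formula for $S\otimes X$ in terms of an iterated cohomology of $X$, which we do not recover. The proofs of Sherman \cite{Sh} and of OpenAI \cite{OAI} are geometric. Both extend $X$ to the additive group and pass to a $G$-equivariant vector bundle on the plane. In \cite{OAI}, one constructs the bundle away from the origin, extends it across the origin and bounds the weights of the new fibre. After tensoring with $S$, one trivialises the bundle on a formal neighbourhood and descends an isomorphism from $\bk((x))$ to $\bk$.

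Our proof stays among finite-dimensional modules, and goes as follows. Matrix coefficients embed $Y$ in a sum of copies of the costandard module $\nabla_d$. The surjection $T_d\tto\nabla_d$ splits after tensoring with $S$, so the embedding lifts to a sum of copies of $T_d$. Dually, $Y$ is a quotient of such a sum. Hence some composite $T_d\to Y\to T_d$ does not annihilate the coefficient of $t^d$ in the action. That coefficient has rank one on $T_d$, which forces the composite to be invertible.

Several ingredients are borrowed. Polynomial degree is used in all three earlier proofs. The splitting after tensoring with $S$ comes from \cite[Lemma~3.3]{BEO} and \cite[Lemma~4.3.4]{Co}, and the same lemma is an input to \cite{OAI}. Lifting maps along surjections that are split by $S$ is the technique of \cite{CPW}, and it was applied to cyclic modules for $r=2$ in \cite[\S8]{CF2}. The last step imitates familiar arguments for Jordan blocks and for tilting modules in highest weight categories \cite{Ri,Do}. What appears to be new is the observation that the degree of the summand $Y$ can play the role of a highest weight, so that no $G$-module has to be constructed from $X$.

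Section~\ref{sec:prelim} fixes notation and lists the textbook facts we rely on. Section~\ref{sec:tilt} contains two known properties of tilting modules, with complete proofs. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, and then determine which $T_d$ occur.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$SL_2$}{SL2}-representations}\label{sec:SL2}

All $G$-modules are rational. Let $U=\{u(t)\mid t\in\bk\}$, and let $B$ be the group of lower triangular matrices in $G$. We identify weights with integers. On any $G$-module, $u(t)$ acts as a polynomial in $t$ in which the coefficient of $t^i$ lowers weights by $2i$, see \cite[II.1.19]{Ja}.

For $d\ge0$, let $L_d$, $\nabla_d$ and $\Delta_d=\nabla_d^*$ be the simple, costandard and standard modules of highest weight $d$. The module $\nabla_d$ consists of the forms of degree $d$ in $x,y$, with $u(t)f(x,y)=f(x+ty,y)$. Setting $y=1$, we identify it as a $U$-module with
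\begin{equation}\label{eq:nabla}
\nabla_d=\bk[x]_{\le d},\qquad u(t)f(x)=f(x+t).
\end{equation}
A $G$-module is {\bf tilting} if it has a filtration by standard modules and a filtration by costandard modules. We write $M^{(1)}$ for the Frobenius twist of $M$. We use the following facts from \cite{Ja}.

\begin{enumerate}
\item[(a)] Tilting modules are closed under extensions, direct summands and tensor products, and $\Ext^1_G$ vanishes between them (II.4.13, II.4.21, Chapter~II.E).

\item[(b)] The indecomposable tilting modules are the $T_d$, $d\ge0$. The module $T_d$ is self-dual and surjects onto $\nabla_d$. Its weights lie in $[-d,d]$, and $\pm d$ have multiplicity one (Chapter~II.E).

\item[(c)] For $0\le a<p$ and $b\ge0$ we have $L_a=T_a$ and $L_{a+pb}\simeq L_a\otimes L_b^{(1)}$. The Steinberg module $St_n:=L_{p^n-1}$ equals $\nabla_{p^n-1}$ and $T_{p^n-1}$ (II.2.16, II.3.17--19).

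\item[(d)] If $M$ is tilting, then so is $St_1\otimes M^{(1)}$. This follows from $St_1\otimes\nabla_b^{(1)}\simeq\nabla_{p-1+pb}$ (II.3.19) and the dual isomorphism.

\item[(e)] For a $G$-module $N$, the space of invariants $N^U$ has no positive weights, and its zero weight space is $N^G$. Indeed, by Frobenius reciprocity its $\mu$-weight space is $\Hom_G(N^*,\Ind_B^G(-\mu))$, and $\Ind_B^G(-\mu)$ is zero for $\mu>0$ and the trivial module for $\mu=0$ (I.3.4, II.2.1, II.2.6).
\end{enumerate}

\subsection{Elementary abelian \texorpdfstring{$p$}{p}-groups}

Every function on $E$ is given by a unique polynomial of degree less than $q$. So on every $E$-module $Y$ there are unique linear operators $F_0,\dots,F_{q-1}$ with
\begin{equation}\label{eq:F}
u(t)v=\sum_{i=0}^{q-1}t^iF_iv\qquad\text{for all } t\in E,\ v\in Y.
\end{equation}
By uniqueness, a linear map between $E$-modules is $E$-linear if and only if it commutes with all $F_i$. The degree of $Y\neq0$ is the largest $d$ with $F_d\neq0$. The dual $Y^*$ has the same degree, since $u(t)$ acts on it by the transpose of $u(-t)$.

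\begin{lemma}\label{lem:embed}
An $E$-module $Y$ of degree $d$ and dimension $n$ embeds in $\nabla_d^{\oplus n}$.
\end{lemma}

\begin{proof}
For $\phi\in Y^*$, define
$$c_\phi:Y\to\bk[x]_{\le d},\qquad v\mapsto\sum_{i=0}^d\phi(F_iv)\,x^i.$$
The value of $c_\phi(v)$ at $s\in E$ is $\phi(u(s)v)$. Thus, for $t\in E$, the polynomials $c_\phi(u(t)v)(x)$ and $c_\phi(v)(x+t)$ agree on $E$, and so are equal. By \eqref{eq:nabla}, this says that $c_\phi:Y\to\nabla_d$ is $E$-linear. Since $c_\phi(v)(0)=\phi(v)$, letting $\phi$ run through a basis of $Y^*$ gives an embedding.
\end{proof}

Following \cite{CPW}, we call an $E$-module {\bf $S$-projective} if it is a direct summand of $S\otimes X$ for some $E$-module $X$. As $S$ is self-dual, the dual of an $S$-projective module is $S$-projective.

\section{Two properties of tilting modules}\label{sec:tilt}

\subsection{Endomorphisms of restricted tilting modules}

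The indecomposability of $T_d$ over $E$, for $d<q$, was first shown in \cite[\S5.3]{CF1}. We deduce it from a standard argument for graded modules, compare \cite{GG}.

\begin{lemma}\label{lem:local}
Let $0\le d<q$.
\begin{enumerate}
\item The operator $F_d$ on $T_d$ has rank at most one.
\item The algebra $\End_E(T_d)$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of $T_d$ lie in $[-d,d]$, so $U$ acts on $T_d$ by a polynomial in $t$ of degree at most $d<q$. Its coefficients are therefore the operators $F_i$ of \eqref{eq:F}. In particular $F_d$ lowers weights by $2d$, so its image lies in the line of weight $-d$. This proves (1).

It also follows that $A:=\End_E(T_d)$ equals $\End_U(T_d)=\End_\bk(T_d)^U$, which is an algebra graded by weights. By (e), we have $A=A_0\oplus A_{<0}$ with $A_0=\End_G(T_d)$. Now $A_{<0}$ is a nilpotent ideal, and $A_0$ is local because $T_d$ is indecomposable over $G$. Hence $A$ is local.
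\end{proof}

\subsection{Tensor products with Steinberg modules}

The next lemma is \cite[Lemma~3.3]{BEO}, see also \cite[Lemma~4.3.4]{Co}. We include the usual proof, as in \cite[\S3.2]{OAI}.

\begin{lemma}\label{lem:St}
Let $n\ge0$. If all weights of a $G$-module $M$ are less than $p^{n+1}$, then $St_n\otimes M$ is tilting.
\end{lemma}

\begin{proof}
As tilting modules are closed under extensions, we may assume that $M=L_{a+pb}$ with $0\le a<p$ and $0\le b<p^n$. If $n=0$, then $St_0\otimes M=L_a=T_a$. If $n>0$, then (c) gives
$$St_n\otimes M\;\simeq\; T_a\otimes St_1\otimes(St_{n-1}\otimes L_b)^{(1)},$$
which is tilting by induction on $n$, (d) and (a).
\end{proof}

\begin{corollary}\label{cor:lift}
Let $0\le d<q$ and let $Y$ be $S$-projective. Then every $E$-linear map $Y\to\nabla_d$ lifts along $T_d\tto\nabla_d$.
\end{corollary}

\begin{proof}
We may assume that $Y=S\otimes X$. Let $K$ be the kernel of $T_d\tto\nabla_d$. In the exact sequence
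$$0\to S\otimes K\to S\otimes T_d\to S\otimes\nabla_d\to0,$$
the outer terms are tilting by Lemma~\ref{lem:St} with $n=r-1$. So the sequence splits, and
$$\Hom_E(X,S\otimes T_d)\to\Hom_E(X,S\otimes\nabla_d)$$
is surjective. Since $S\simeq S^*$, adjunction identifies this map with $\Hom_E(Y,T_d)\to\Hom_E(Y,\nabla_d)$.
\end{proof}

\section{\texorpdfstring{$S$}{S}-projective modules}\label{sec:proof}

\subsection{The conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be an indecomposable $S$-projective module, of degree $d<q$ and dimension $n$. By Lemma~\ref{lem:embed}, it embeds in $\nabla_d^{\oplus n}$. By Corollary~\ref{cor:lift}, the embedding lifts to a map $Y\to T_d^{\oplus n}$, which is again injective. The same applies to $Y^*$, and $T_d$ is self-dual, so we have $E$-linear maps
$$T_d^{\oplus n}\;\tto\; Y\;\hookrightarrow\; T_d^{\oplus n}.$$
As $F_d\ne0$ on $Y$, there are components $\alpha:T_d\to Y$ of the surjection and $\beta:Y\to T_d$ of the injection such that $\beta F_d\alpha\neq0$.

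Set $h=\beta\alpha\in\End_E(T_d)$. Then
$$hF_d\;=\;F_dh\;=\;\beta F_d\alpha\;\neq\;0.$$
Thus $h$ preserves $F_dT_d$ and is non-zero on it. By Lemma~\ref{lem:local}(1) this space is a line, so $h$ has a non-zero eigenvalue and is not nilpotent. By Lemma~\ref{lem:local}(2), $h$ is invertible. Hence $T_d$ is a direct summand of $Y$, and therefore $Y\simeq T_d$.

The last sentence of the theorem follows by decomposing into indecomposable modules.
\end{proof}

\begin{remark}
For $r=1$, the module $S$ is trivial and $T_d=\nabla_d$ is a Jordan block of size $d+1$. The argument above is then a proof of the Jordan normal form for representations of a cyclic group of order $p$.
\end{remark}

\subsection{Classification of \texorpdfstring{$S$}{S}-projective modules}

We finish with two supplements. The first is the form of the conjecture in terms of thick tensor ideals, see \cite[\S3.1]{CF2}. The second extends the list of cyclic modules in \cite[\S8.2]{CF2} from $r=2$ to all $r$.

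\begin{corollary}\label{cor:ideal}
The indecomposable $S$-projective modules are precisely the $T_d$ with $p^{r-1}-1\le d<p^r$. Their direct sums thus form the thick tensor ideal of $\Rep E$ generated by $S$.
\end{corollary}

\begin{proof}
Put $m=p^{r-1}-1$. For $m\le d<q$, the tilting module $S\otimes T_{d-m}$ has highest weight $d$, so it has $T_d$ as a direct summand. This summand is indecomposable over $E$ by Lemma~\ref{lem:local}(2).

By Theorem~\ref{thm:main}, it remains to show that a non-zero $S$-projective module $Y$ cannot have degree $d<m$. Choose a subgroup $E'<E$ of order $p^{r-1}$, and let $\nu\in\bk E'$ be the sum of its elements. Evaluation on $E'$ identifies $S=\bk[x]_{\le m}$ with the regular $E'$-module. Hence $Y$ is free over $\bk E'$, and $\nu Y\neq0$. If $d<m$, then $\nabla_d$ is a proper submodule of $S\simeq\bk E'$, so it lies in the augmentation ideal and is killed by $\nu$. Lemma~\ref{lem:embed} would then give $\nu Y=0$.
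\end{proof}

\begin{corollary}
The non-zero cyclic $S$-projective modules are the $T_{\ell p^{r-1}-1}$ with $1\le\ell\le p$.
\end{corollary}

\begin{proof}
Non-zero cyclic modules over the local algebra $\bk E$ are indecomposable, so we only need to consider the $T_d$ in Corollary~\ref{cor:ideal}. If $v$ generates $T_d$, then $F_0v,\dots,F_dv$ span it, so $T_d\tto\nabla_d$ is an isomorphism. Conversely, suppose that $T_d\simeq\nabla_d$. By \eqref{eq:nabla}, its $E$-invariants are the constants. Being self-dual, it then has a simple top over $E$, and so is cyclic.

Now $T_d\simeq\nabla_d$ if and only if $\nabla_d\simeq\Delta_d$, that is, if and only if $\nabla_d$ is simple. By (c), $\dim L_d=\prod_i(d_i+1)$, where the $d_i$ are the digits of $d$ in base $p$. This product counts the integers in $[0,d]$ whose digits are bounded by those of $d$. It therefore equals $d+1$ exactly when all non-leading digits of $d$ are $p-1$. In the given range, this means that $d=\ell p^{r-1}-1$ with $1\le\ell\le p$.
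\end{proof}

\begin{thebibliography}{CPW98}

\bibitem[BEO23]{BEO}
D.~Benson, P.~Etingof and V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023), no.~1, 105--200.

\bibitem[CPW98]{CPW}
J.~F.~Carlson, C.~Peng and W.~W.~Wheeler, \emph{Transfer maps and virtual projectivity}, J. Algebra \textbf{204} (1998), no.~1, 286--311.

\bibitem[Cou21]{Co}
K.~Coulembier, \emph{Monoidal abelian envelopes}, Compos. Math. \textbf{157} (2021), no.~7, 1584--1609.

\bibitem[CF24]{CF1}
K.~Coulembier and J.~Flake, \emph{Towards higher Frobenius functors for symmetric tensor categories} (2024), arXiv:2405.19506.

\bibitem[CF25]{CF2}
K.~Coulembier and J.~Flake, \emph{A conjecture on the tensor ideal for an elementary $p$-group generated by the restriction of a Steinberg module} (2025), arXiv:2507.02722.

\bibitem[CF26]{CF3}
K.~Coulembier and J.~Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories} (2026), arXiv:2610.04096.

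\bibitem[Del02]{De}
P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), no.~2, 227--248.

\bibitem[Don93]{Do}
S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem[GG82]{GG}
R.~Gordon and E.~L.~Green, \emph{Graded Artin algebras}, J. Algebra \textbf{76} (1982), 111--137.

\bibitem[Jan03]{Ja}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, Providence, RI, 2003.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic} (2026), preprint, \url{https://github.com/openai/math}.

\bibitem[Rin91]{Ri}
C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

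\bibitem[She26]{Sh}
A.~Sherman, \emph{Semi-exact functors and the conjecture of Coulembier and Flake} (2026), arXiv:2611.24471.

\end{thebibliography}

\end{document}
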